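\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Tail}{\mathrm{Tail}}
\newcommand{\data}{\mathbf{data}}
\allowdisplaybreaks

\begin{document}

\title[Optimal weak Harnack inequalities]{Optimal weak Harnack inequalities for nonlocal double phase problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study weak Harnack inequalities for possibly unbounded superminimizers of functionals modelled on
$$
\iint\left(\frac{|u(x)-u(y)|^p}{|x-y|^{n+sp}}+a(x,y)\frac{|u(x)-u(y)|^q}{|x-y|^{n+tq}}\right)dxdy .
$$
We first prove an intrinsic inequality with exponent $p-1$ for all $p,q>1$ and $s,t\in(0,1)$. It needs no continuity of $a\ge0$, and its constant is independent of $a$ and $u$. We then reach the optimal exponent $\gamma_*=n(p-1)/(n-sp)_+$ in weak form. For $\alpha$-H\"older coefficients, $p<q$ and $sp\le tq$, the weak Harnack inequality in $L^\gamma$ holds with a constant depending on $\|u\|_{L^\ell}$ if and only if $\gamma<\gamma_*$ and $\alpha<tq\le sp+\alpha-n(q-p)/\ell$. Finally, the infimum and the negative tail alone control an exponent larger than $p-1$ if and only if $n(q-p)\le sp(p-1)$.
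\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

This paper concerns the optimal form of the weak Harnack inequality for the nonlocal double phase functional
\begin{equation}
\label{main}
\F(u):=\iint_{\mathcal C_\Omega}\big[|u(x)-u(y)|^pK_{sp}(x,y)+a(x,y)|u(x)-u(y)|^qK_{tq}(x,y)\big]\,dxdy .
\end{equation}
Here $\Omega\subset\R^n$ is bounded and open, $\mathcal C_\Omega$ is the set of pairs with at least one point in $\Omega$, and
$$
0<s,t<1,\qquad 1<p,q<\infty .
$$
The functions $a,K_{sp},K_{tq}$ are always measurable and symmetric, with $a\ge0$ and
$$
\Lambda^{-1}\le |x-y|^{n+sp}K_{sp}(x,y)\le\Lambda,\qquad \Lambda^{-1}\le |x-y|^{n+tq}K_{tq}(x,y)\le\Lambda
$$
for some $\Lambda\ge1$. Only where it is stated do we assume that, for some $\alpha\in(0,1]$,
\begin{equation}
\label{a}
|a(x_1,y_1)-a(x_2,y_2)|\le[a]_\alpha(|x_1-x_2|+|y_1-y_2|)^\alpha\quad\text{in }\R^n\times\R^n .
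\end{equation}

For $a\equiv0$ and $sp<n$, Di Castro, Kuusi and Palatucci \cite{DKP14} bounded the $L^\gamma$ average of a nonnegative supersolution by its infimum for every $\gamma<\gamma_*$, where
$$
\gamma_*:=\frac{n(p-1)}{n-sp}\quad\text{if }sp<n,\qquad \gamma_*:=\infty\quad\text{if }sp\ge n .
$$
Cozzi \cite{Coz} developed an approach through fractional De Giorgi classes. Kassmann and Weidner \cite{KW} in the linear case, and Liao \cite{Liao} in the nonlinear one, showed that the infimum also controls the tail of $u_+$. For Orlicz growth we refer to \cite{CKW,KL}.

For the local functional $\int|Du|^p+a(x)|Du|^q$, Baroni, Colombo and Mingione \cite{BCM} proved Harnack's inequality for bounded minimizers when $q\le p+\alpha$. Benyaiche, Harjulehto, H\"ast\"o and Karppinen \cite{BHHK} obtained a weak Harnack inequality with the optimal exponent for supersolutions in $L^\ell$, under the sharp condition $q\le p+\alpha-n(q-p)/\ell$.

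Nonlocal double phase problems were introduced by De Filippis and Palatucci \cite{DP}. Byun, Ok and Song \cite{BOS} proved H\"older continuity of bounded solutions for $tq\le sp+\alpha$. Our starting point is the work of Fang and Zhang \cite{FZ24}. They assume \eqref{a}, $s\le t$, $p\le q$ and
\begin{equation}
\label{oldgap}
\alpha<tq\le sp+\alpha ,
\end{equation}
and prove weak Harnack inequalities for locally bounded minimizers, first with a small exponent and then with the exponent $p-1$. They also estimate the tail of $u_+$ when $\inf a>0$. Further Harnack-type estimates are in \cite{Kim,FZ26}.

Very recently Fang, Weidner and Zhang \cite{FWZ} showed that the classical Harnack inequality fails for $p<q$ and $sp\le n$. Under the above assumptions, or for bounded $a$ with $s>t$ and $tq\le sp$, they prove that it holds for $sp>n$, and they give two-sided pointwise bounds by a Wolff potential of the tail. These results concern locally bounded, globally nonnegative solutions. For locally bounded supersolutions they prove a weak Harnack inequality with exponent at most $p-1$ and a tail of Wolff type \cite[Theorem 1.8]{FWZ}. All their constants depend on the local supremum of $u$.

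We address three questions left by these works: what remains true without \eqref{a} and \eqref{oldgap}, what the optimal exponent for supersolutions is, and how the constant has to depend on $u$.

Our method rests on one observation. In a Caccioppoli inequality for $(k-u)_+$, the cut-off function produces an error only at pairs $(x,y)$ for which \emph{both} points lie in $\{u<k\}$. Since $s,t<1$, this error is superlinear in the measure of that set. It can therefore be compared directly with the ``good term'' of \cite{CCV,Coz}, which is linear in the measure. The resulting De Giorgi iteration uses no Sobolev inequality, so the two phases never have to be compared. The same two-point structure bounds the flux across every level set, and this leads to the optimal exponent.

To state the results, let $B_R=B_R(x_0)$ and put
$$
a_R^-:=\inf_{B_R\times B_R}a,\qquad
a_R^+:=\sup_{B_R\times B_R}a+\sup_{x\in B_R}R^{tq}\int_{\R^n\setminus B_R}\frac{a(x,y)}{|y-x_0|^{n+tq}}\,dy,
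$$
$$
h_R^\pm(k):=\frac{k^{p-1}}{R^{sp}}+a_R^\pm\frac{k^{q-1}}{R^{tq}},\qquad k\ge0 .
$$
For $v\ge0$ we set
$$
T_R(v;x):=\int_{\R^n\setminus B_R}\left(\frac{v^{p-1}(y)}{|y-x_0|^{n+sp}}+a(x,y)\frac{v^{q-1}(y)}{|y-x_0|^{n+tq}}\right)dy
$$
and $\Tail(v;R):=\sup_{x\in B_R}T_R(v;x)$. The latter is the sum of the two tails used in \cite{FZ24}. We write $\data:=(n,p,q,s,t,\Lambda)$. Our basic hypothesis is
\begin{equation}
\label{H}
u\text{ is a superminimizer of \eqref{main}},\quad B_R\subset\Omega,\quad u\ge0\text{ in }B_R,\quad a_R^+<\infty .
\end{equation}
The last condition holds for every bounded coefficient. The first theorem requires nothing more.

\begin{theorem}
\label{Thm1}
Let $p,q>1$ and $s,t\in(0,1)$ be arbitrary, and assume \eqref{H}. Then
\begin{equation}
\label{WH1}
\fint_{B_R}h_R^-(u)\,dx+\inf_{x\in B_R}T_R(u_+;x)\le C\,h_R^+\Big(\inf_{B_{R/2}}u\Big)+C\,\Tail(u_-;R),
\end{equation}
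where $C$ depends only on $\data$.
\end{theorem}

\begin{remark}
Suppose that \eqref{a} holds with $\alpha<tq$. For $x\in B_R$ we have $a(x,y)\le a_R^-+C[a]_\alpha(R+|y-x_0|)^\alpha$. Hence $a_R^+\le C(a_R^-+[a]_\alpha R^\alpha)$ and
\begin{equation}
\label{ratio}
h_R^+(k)\le C\big(1+[a]_\alpha R^{sp+\alpha-tq}k^{q-p}\big)h_R^-(k).
\end{equation}
Under \eqref{oldgap}, with $p\le q$ and $R\le1$, Theorem \ref{Thm1} thus gives the inequality of \cite{FZ24} with exponent $p-1$, but with a constant that depends on the \emph{infimum} of $u$ instead of its supremum. The power $q-1$ on the right of \eqref{WH1} cannot be lowered; see Remark \ref{rem6}.
\end{remark}

In the remaining theorems $p\le q$, and we adopt the following convention: \emph{if $tq<sp$, then $a_R^-$ is replaced by $0$ in $h_R^-$.} This only decreases $h_R^-$, so Theorem \ref{Thm1} stays valid. Nothing changes when $s\le t$. We put
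\begin{equation}
\label{m}
m:=\inf_{B_{R/2}}u+(h_R^-)^{-1}\big(\Tail(u_-;R)\big).
\end{equation}
If $m=0$, then $u_+\equiv0$ by Theorem \ref{Thm1}. We therefore assume $0<m<\infty$.

\begin{theorem}
\label{Thm2}
Let $p\le q$ and $\frac{n(q-p)}{sp}<\ell\le\infty$, and assume \eqref{H}. Suppose that, for some $\Theta\ge1$,
\begin{equation}
\label{Theta}
M:=|B_R|^{-1/\ell}\|u\|_{L^\ell(B_R)}<\infty\qquad\text{and}\qquad h_R^+(M)\le\Theta\,h_R^-(M).
\end{equation}
Then there is $C=C(\data,\ell,\Theta)$ such that, for all $k>0$,
\begin{equation}
\label{WH2}
\begin{cases}
|B_{R/2}\cap\{u>k\}|\le C(m/k)^{\gamma_*}|B_{R/2}|&\text{if }sp<n,\\[1mm]
|B_{R/2}\cap\{u>k\}|\le Ce^{-k/(Cm)}|B_{R/2}|&\text{if }sp=n,\\[1mm]
\sup_{B_{R/2}}u\le Cm&\text{if }sp>n.
\end{cases}
\end{equation}
Moreover,
\begin{equation}
\label{WHtail}
\fint_{B_{R/2}}T_R(u_+;x)\,dx\le C\,h_R^-(m).
\end{equation}
\end{theorem}

Estimate \eqref{WHtail} controls both phases of the positive tail and needs no lower bound on $a$. If $a$ is bounded, $u$ is bounded in $B_R$, $tq\le sp$ and $R\le1$, then \eqref{Theta} holds with $\ell=\infty$ and $\Theta=1+C\|a\|_{L^\infty}M^{q-p}$. For H\"older coefficients we obtain a complete classification.

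\begin{theorem}
\label{Thm3}
Let $p\le q$, $sp\le tq$, $\alpha\in(0,1]$, $\ell\in(0,\infty]$ and $\gamma\in(0,\infty)$.
\begin{itemize}
\item[(a)] Suppose that
\begin{equation}
\label{range}
\gamma<\gamma_*\qquad\text{and}\qquad\alpha<tq\le sp+\alpha-\frac{n(q-p)}{\ell}.
\end{equation}
If \eqref{a} and \eqref{H} hold, $R\le1$ and $u\in L^\ell(B_R)$, then
\begin{equation}
\label{WH3}
\left(\fint_{B_{R/2}}u^\gamma\,dx\right)^{1/\gamma}\le C\inf_{B_{R/2}}u+C(h_R^-)^{-1}\big(\Tail(u_-;R)\big),
\end{equation}
where $C$ depends only on $\data,\alpha,\gamma,\ell$ and on upper bounds for $[a]_\alpha$ and $\|u\|_{L^\ell(B_R)}$.
\item[(b)] If $p<q$ and one of the three inequalities in \eqref{range} fails, then no such constant exists, even for bounded, globally nonnegative minimizers and $\Lambda=1$.
\end{itemize}
\end{theorem}

For $\ell=\infty$ the second condition in \eqref{range} is \eqref{oldgap}. So under the hypotheses of \cite{FZ24} the exponent rises from $p-1$ to any $\gamma<\gamma_*$, and for $p<q$ both inequalities in \eqref{oldgap} are necessary. The same improvement of the exponent holds with the Wolff-type tail of \cite{FWZ}; see Remark \ref{remW}. For $s=t=1$, the last inequality in \eqref{range} formally becomes the condition of \cite{BHHK}.

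No norm of $u$ enters the constant in Theorem \ref{Thm1}. Our last theorem decides when this is possible above the exponent $p-1$.

\begin{theorem}
\label{Thm4}
Let $p\le q$.
\begin{itemize}
\item[(a)] Suppose that $n(q-p)\le sp(p-1)$. If \eqref{H} holds and $h_R^+(m)\le\Theta h_R^-(m)$, then \eqref{WH2} and \eqref{WHtail} hold with $C=C(\data,\Theta)$.
\item[(b)] Suppose that $n(q-p)>sp(p-1)$, and let $\gamma>p-1$. Then there are uniformly bounded, uniformly Lipschitz coefficients $a_j$ and corresponding bounded minimizers $u_j\ge0$, with $\Omega=B_1$ and $\Lambda=1$, such that $\inf_{B_{1/2}}u_j$ stays bounded while $\|u_j\|_{L^\gamma(B_{1/2})}\to\infty$.
\end{itemize}
\end{theorem}

Weak supersolutions of the Euler--Lagrange equation of \eqref{main} are superminimizers, so the estimates apply to them as well. We do not claim that the constants are stable as $s\to1$ or $t\to1$.

Section \ref{sec2} contains definitions and elementary lemmas, and Section \ref{sec3} the energy estimates. In Section \ref{sec4} we study sublevel and superlevel sets. The inequalities are proved in Section \ref{sec5}, and the counterexamples are constructed in Section \ref{sec6}.

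\section{Preliminaries}
\label{sec2}

All suprema and infima are essential ones. The letters $c,C$ denote positive constants, which depend only on $\data$ unless stated otherwise. We write $[v]_{s,p}$ for the Gagliardo seminorm on $\R^n$. Let $\mathcal A(\Omega)$ be the space of measurable $u:\R^n\to\R$ with $u|_\Omega\in L^p(\Omega)$ and $\F(u)<\infty$.

\begin{definition}
A function $u\in\mathcal A(\Omega)$ is a \emph{minimizer} of \eqref{main} if $\F(u)\le\F(u+\varphi)$ for all $\varphi\in\mathcal A(\Omega)$ vanishing outside $\Omega$. It is a \emph{superminimizer} if this holds for all nonnegative $\varphi\in\mathcal A(\Omega)$ vanishing outside a compact subset of $\Omega$. Such functions $\varphi$ are called \emph{admissible}.
\end{definition}

Given $u$, define
$$
J(x,y):=p\,(u(y)-u(x))_+^{p-1}K_{sp}(x,y)+q\,a(x,y)(u(y)-u(x))_+^{q-1}K_{tq}(x,y).
$$
Differentiating $\F(u+\tau\varphi)$ at $\tau=0$ and using symmetry, we see that a superminimizer satisfies
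\begin{equation}
\label{weak}
\iint_{\R^n\times\R^n}J(x,y)\big(\varphi(x)-\varphi(y)\big)\,dxdy\le0
\end{equation}
for every admissible $\varphi$. The integral converges absolutely by Young's inequality. Conversely, \eqref{weak} implies superminimality by convexity.

\begin{lemma}
\label{trunc}
If $u$ is a superminimizer and $k>0$, then $u_k:=\min\{u,k\}$ is a superminimizer.
\end{lemma}

\begin{proof}
Let $\varphi$ be admissible and $v:=\min\{u_k+\varphi,k\}$, so that $\F(v)\le\F(u_k+\varphi)$. We have $\min\{u,v\}=u_k$ and $\max\{u,v\}=u+(v-u)_+$, where $(v-u)_+\le\varphi$ is admissible. The integrand of $\F$ is a convex function of $u(x)-u(y)$, and therefore
$$
\F(\min\{u,v\})+\F(\max\{u,v\})\le\F(u)+\F(v).
$$
Since $\F(u)\le\F(\max\{u,v\})$, it follows that $\F(u_k)\le\F(v)$.
\end{proof}

The function $u(x_0+R\,\cdot)$ is a superminimizer of a functional of the same type, with the same $\Lambda$ and with coefficient $R^{sp-tq}a(x_0+R\,\cdot,x_0+R\,\cdot)$. This change of variables multiplies $h_R^\pm$ and $T_R$ by $R^{sp}$, so Theorems \ref{Thm1}, \ref{Thm2} and \ref{Thm4}(a) are invariant under it. \emph{In their proofs, and in all lemmas of Sections \ref{sec3}--\ref{sec5}, we assume \eqref{H} with $x_0=0$ and $R=1$, and we drop $R$ from the notation.}

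If $p\le q$, then
\begin{equation}
\label{hom}
\tau^{p-1}h^\pm(k)\le h^\pm(\tau k)\le\tau^{q-1}h^\pm(k)\qquad\text{for }\tau\ge1,
\end{equation}
and Jensen's inequality gives
\begin{equation}
\label{jensen}
h^\pm\bigg(\Big(\fint_{B_r}u^\beta\,dx\Big)^{1/\beta}\bigg)\le\fint_{B_r}h^\pm(u)\,dx\qquad\text{for }0<\beta\le p-1,\ r\le1 .
\end{equation}

The next inequality is a variant of \cite[Lemma 3.1]{DKP16}.

\begin{lemma}
\label{elem}
Let $1<\beta\le\kappa$, $A,B\in[0,1]$ and $\varepsilon\in(0,1]$. Then
$$
B^\kappa-A^\kappa\le\varepsilon A^\kappa+C(\beta,\kappa)\,\varepsilon^{1-\beta}|A-B|^\beta .
$$
\end{lemma}

\begin{proof}
By convexity, $(X+Y)^\beta\le(1-\theta)^{1-\beta}X^\beta+\theta^{1-\beta}Y^\beta$ for $X,Y\ge0$ and $\theta\in(0,1)$. Choose $\theta$ with $(1-\theta)^{1-\beta}=1+\varepsilon$; then $\theta\ge c(\beta)\varepsilon$. Now take $X=A^{\kappa/\beta}$ and $Y=|A^{\kappa/\beta}-B^{\kappa/\beta}|\le\frac\kappa\beta|A-B|$.
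\end{proof}

We also need two standard iteration lemmas.

\begin{lemma}[{\cite[Lemmas 6.1 and 7.1]{Giu}}]
\label{iter}
\leavevmode
\begin{itemize}
\item[(i)] Let $I\ge0$ be bounded on $[\frac34,1]$, and let $A,B\ge0$, $\nu>0$. If $I(\rho)\le\frac12I(r)+A(r-\rho)^{-\nu}+B$ whenever $\frac34\le\rho<r\le1$, then $I(\frac34)\le C(\nu)(A+B)$.
\item[(ii)] Let $Y_i\ge0$ satisfy $Y_{i+1}\le Ab^iY_i^{1+\delta}$, where $A,\delta>0$ and $b>1$. If $Y_0\le A^{-1/\delta}b^{-1/\delta^2}$, then $Y_i\to0$.
\end{itemize}
\end{lemma}

\section{Energy estimates}
\label{sec3}

From now on
$$
\kappa:=\max\{p,q\},\qquad\sigma:=\min\{(1-s)p,(1-t)q,\tfrac12\}.
$$
For radii $\frac12\le\rho<r\le1$ we write $d:=r-\rho$. We fix a cut-off function $0\le\eta\le1$ with $\eta=1$ in $B_\rho$, $\eta=0$ outside $B_{r-d/2}$, and Lipschitz constant $2/d$. The point of the following Caccioppoli inequality is that the error is kept as an integral over a set of pairs.

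\begin{lemma}
\label{cac}
Let $\Phi:[0,\infty)\to[0,1]$ be Lipschitz, nonincreasing, and strictly decreasing where it is positive. Put $w:=\Phi(u)$ in $B_r$, $w:=0$ outside $B_r$, and $\varphi:=\eta^\kappa w$. On the set
$$
D:=\{(x,y)\in B_r\times B_r:\ u(x)<u(y),\ w(y)>0\}
$$
define $Z(x,y):=w(x)\dfrac{u(y)-u(x)}{w(x)-w(y)}$. Then
\begin{equation}
\label{cac1}
\begin{split}
&\int_{B_r}\eta^\kappa(x)\int_{\R^n}J(x,y)\big(w(x)-w(y)\big)\,dydx\\
&\qquad\le\frac{C}{d^\kappa}\iint_D\frac{h^+(Z(x,y))}{|x-y|^{n-\sigma}}\,dxdy+C\int_{B_r}\varphi(y)P(y)\,dy,
\end{split}
\end{equation}
where the integrand on the left is nonnegative and
$$
P(y):=h^+(u(y))\int_{\{x\in B_1\setminus B_r:\ u(x)<u(y)\}}\frac{dx}{|x-y|^{n+\kappa}}+\frac{h^+(u(y))+T(u_-;y)}{(1-|y|)^{n+\kappa}} .
$$
\end{lemma}

\begin{proof}
The function $\varphi$ is bounded and vanishes outside $B_{1-d/2}$. On $B_1\times B_1$, the difference $|\varphi(x)-\varphi(y)|$ is at most a multiple of $|u(x)-u(y)|+|x-y|$. Since $a^+<\infty$, $\varphi$ is admissible. In \eqref{weak} only pairs with $u(x)<u(y)$ contribute, and we distinguish three cases.

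If $x\in B_r$ and $w(y)=0$, then $\varphi(x)-\varphi(y)=\eta^\kappa(x)(w(x)-w(y))\ge0$.

If $(x,y)\in D$, then $w(x)>w(y)$ and
$$
\varphi(x)-\varphi(y)=\eta^\kappa(x)\big(w(x)-w(y)\big)-\big(\eta^\kappa(y)-\eta^\kappa(x)\big)w(y).
$$
Apply Lemma \ref{elem} with $\varepsilon=\frac{w(x)-w(y)}{2w(x)}$. For $\beta\in\{p,q\}$ we get
$$
\varphi(x)-\varphi(y)\ge\tfrac12\eta^\kappa(x)\big(w(x)-w(y)\big)-C\varepsilon^{1-\beta}d^{-\kappa}|x-y|^\beta .
$$
We use $\beta=p$ for the first term of $J$ and $\beta=q$ for the second. Since $(u(y)-u(x))/\varepsilon=2Z$, this gives
$$
J(x,y)\big(\varphi(x)-\varphi(y)\big)\ge\tfrac12\eta^\kappa(x)J(x,y)\big(w(x)-w(y)\big)-\frac{C}{d^\kappa}\frac{h^+(Z)}{|x-y|^{n-\sigma}} .
$$

Finally, the pairs with $x\notin B_r$ contribute $-\int_{B_r}\varphi(y)\int_{\R^n\setminus B_r}J(x,y)\,dxdy$. For $x\in B_1$ we have $u(y)-u(x)\le u(y)$. For $x\notin B_1$ we have $u(y)-u(x)\le u(y)+u_-(x)$ and $|x-y|\ge(1-|y|)|x|$. Hence the inner integral is at most $CP(y)$. Inserting the three cases in \eqref{weak} proves \eqref{cac1}.
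\end{proof}

Set
$$
I(r):=\int_{B_r}\big(h^+(u(x))+T(u_-;x)\big)\,dx\in[0,\infty].
$$
This quantity bounds the flux across every level of $u$, again with a constant independent of $a$.

\begin{lemma}
\label{flux}
Let $p\le q$ and $\frac12\le\rho<r\le1$. For all $0\le k<k'$,
\begin{equation}
\label{flux1}
\int_{B_\rho\cap\{u\le k\}}\int_{B_\rho\cap\{u>k'\}}J(x,y)\,dydx+\int_{B_\rho}T(u_+;x)\,dx\le\frac{C}{d^{n+q}}\,I(r).
\end{equation}
\end{lemma}

\begin{proof}
Let $\lambda>\lambda_0:=(\fint_{B_r}u^{p-1})^{1/(p-1)}$, $\bar u:=u+\lambda$ and $\theta:=\frac{\sigma(p-1)}{2n(q-1)}\in(0,1)$. Let $\Phi_0$ equal $1$ on $[0,k]$, vanish on $[k',\infty)$, and be affine in between. We apply Lemma \ref{cac} with
$$
\Phi(\tau):=\tfrac12\Phi_0(\tau)+\tfrac12(1+\tau/\lambda)^{-\theta}.
$$
Since $1-\tau^\theta\ge\theta(1-\tau)$ on $[0,1]$, for $(x,y)\in D$ we have
$$
w(x)-w(y)\ge\frac12\Big(\frac{\lambda}{\bar u(x)}\Big)^\theta\bigg(1-\Big(\frac{\bar u(x)}{\bar u(y)}\Big)^\theta\bigg)\ge\frac\theta2\Big(\frac{\lambda}{\bar u(x)}\Big)^\theta\,\frac{u(y)-u(x)}{\bar u(y)} .
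$$
Thus $Z\le C\bar u(y)(\bar u(x)/\lambda)^\theta$, and \eqref{hom} gives
$$
h^+(Z)\le Ch^+(\bar u(y))\big(\bar u(x)/\lambda\big)^{\sigma(p-1)/(2n)} .
$$
We have $\int_{B_r}(\bar u/\lambda)^{p-1}\le C$ and $(n-\sigma)\frac{2n}{2n-\sigma}<n$. H\"older's inequality with exponents $\frac{2n}\sigma$ and $\frac{2n}{2n-\sigma}$ therefore yields
$$
\sup_{y\in B_r}\int_{B_r}\frac{(\bar u(x)/\lambda)^{\sigma(p-1)/(2n)}}{|x-y|^{n-\sigma}}\,dx\le C .
$$
So the first term on the right of \eqref{cac1} is at most $Cd^{-q}(I(r)+h^+(\lambda))$. The second is at most $Cd^{-n-q}I(r)$, because $\varphi$ vanishes outside $B_{r-d/2}$.

Let $x\in B_\rho$ and $u(x)\le k$. If $u(y)>k'$ or $y\notin B_1$, then $w(x)-w(y)\ge\frac12$. Letting $\lambda\downarrow\lambda_0$ and using \eqref{jensen}, we obtain
$$
\int_{B_\rho\cap\{u\le k\}}\int_{\{u>k'\}\cup(\R^n\setminus B_1)}J(x,y)\,dydx\le Cd^{-n-q}I(r).
$$
This bounds the first term in \eqref{flux1}. Letting $k\to\infty$ gives the same bound for $\int_{B_\rho}\int_{\R^n\setminus B_1}J\,dydx$. Finally, for $x\in B_1$ and $y\notin B_1$ we have $|x-y|\le2|y|$ and $u_+(y)\le(u(y)-u(x))_++u(x)$. Hence
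$$
T(u_+;x)\le C\int_{\R^n\setminus B_1}J(x,y)\,dy+Ch^+(u(x)),
$$
which bounds the second term.
\end{proof}

\section{Expansion of positivity and decay of superlevel sets}
\label{sec4}

We begin with the De Giorgi iteration described in the introduction. Denote the left-hand side of \eqref{WH1} by
$$
G:=\fint_{B_1}h^-(u)\,dx+\inf_{x\in B_1}T(u_+;x).
$$

\begin{lemma}
\label{DG}
There is $N=N(\data)$ with the following property. If $k>0$, $S:=h^+(k)+\Tail(u_-)<\infty$ and $G\ge NS$, then $u\ge k/2$ a.e.\ in $B_{1/2}$.
\end{lemma}

\begin{proof}
For a.e.\ $x\in B_1$ with $u(x)<k$, the inequality $u_+\le(u-k)_++k$ gives
\begin{equation}
\label{good}
\begin{split}
\int_{\{u>k\}}J(x,y)\,dy&\ge c\int_{B_1}h^-((u-k)_+)\,dy+c\,T((u-k)_+;x)\\
&\ge cG-Ch^+(k)\ge c_1NS,
\end{split}
\end{equation}
provided $N$ is large. For $i\ge0$ set
$$
r_i:=\tfrac12+2^{-i-2},\qquad k_i:=\tfrac k2(1+2^{-i}),\qquad A_i:=B_{r_i}\cap\{u<k_i\}.
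$$
Apply Lemma \ref{cac} with $r=r_i$, $\rho=r_{i+1}$ and $\Phi(\tau)=(1-\tau/k_i)_+$, and call the test function $\varphi_i$. Since $w=0$ on $\{u>k\}$, \eqref{good} shows that the left-hand side of \eqref{cac1} is at least $c_1NS\int\varphi_i$.

On the right-hand side, $D\subset A_i\times A_i$ and $Z=k_i-u(x)\le k$. For every measurable set $A$ we have $\int_A|x-y|^{\sigma-n}dx\le C|A|^{\sigma/n}$. So the first term is at most $C2^{i\kappa}S|A_i|^{1+\sigma/n}$.

To estimate $P$, let $\varphi_i(y)>0$. Then $u(y)<k_i$ and $|y|\le\frac12+3\cdot2^{-i-4}\le\frac{11}{16}$. Let $x\in B_1\setminus B_{r_i}$ satisfy $u(x)<u(y)$. If $x\notin B_{r_0}$, then $|x-y|\ge\frac1{16}$. Otherwise $x\in B_{r_j}\setminus B_{r_{j+1}}$ for some $j<i$, and then $x\in A_j$ and $|x-y|\ge2^{-j-5}$. Dividing \eqref{cac1} by $S$, we arrive at
\begin{equation}
\label{DG1}
c_1N\int\varphi_i\,dx\le C2^{i\kappa}|A_i|^{1+\sigma/n}+C\Big(1+\sum_{j<i}2^{j(n+\kappa)}|A_j|\Big)\int\varphi_i\,dx .
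\end{equation}

Let $b:=2^{(n+\kappa+1)n/\sigma}$. We claim that $|A_i|\le|B_1|b^{-i}$ for all $i$. This is clear for $i=0$. Suppose it holds up to the index $i$. Then the sum in \eqref{DG1} is at most $2|B_1|$, so the last term can be absorbed once $N$ is large, independently of $i$. Since $\varphi_i\ge2^{-i-2}$ on $A_{i+1}$,
$$
|A_{i+1}|\le\frac CN\,2^{i(\kappa+1)}|A_i|^{1+\sigma/n}\le\frac CN\,b^{-i}\le|B_1|b^{-i-1}
$$
for $N=N(\data)$ large. The claim follows, and hence $|B_{1/2}\cap\{u\le k/2\}|=0$.
\end{proof}

In the rest of this section $p\le q$, and the convention on $a^-$ is in force. We write
$$
E(k,\rho):=B_\rho\cap\{u>k\}.
$$
The next lemma converts the flux bound into a measure estimate, by an argument in the spirit of \cite[Lemma 6.1]{DPV}.

\begin{lemma}
\label{meas}
Let $\frac12\le\rho<r\le1$ and $k,\tau>0$. If $|E(k,\rho)|\le\frac12|B_{1/2}|$ and $I(r)<\infty$, then
$$
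h^-(\tau)\,|E(k+\tau,\rho)|\le\frac{C}{d^{n+q}}\,I(r)\,|E(k,\rho)|^{sp/n}.
$$
\end{lemma}

\begin{proof}
We may assume that $E:=E(k,\rho)$ has positive measure. Define $\delta\in(0,1]$ by $|B_{\delta/2}|=2|E|$, and let $y\in E(k+\tau,\rho)$. Since $\delta\le2\rho$, the set $B_\delta(y)\cap B_\rho$ contains a ball of radius $\delta/2$. Hence $(B_\delta(y)\cap B_\rho)\setminus E$ has measure at least $|E|$. For $x$ in this set,
$$
J(x,y)\ge c\big(\tau^{p-1}\delta^{-n-sp}+a^-\tau^{q-1}\delta^{-n-tq}\big)\ge c\,h^-(\tau)\,\delta^{-n-sp},
$$
because $sp\le tq$ or $a^-=0$. Thus $\int_{B_\rho\setminus E}J(x,y)\,dx\ge c\,h^-(\tau)|E|^{-sp/n}$. Integrate in $y$ and use Lemma \ref{flux}.
\end{proof}

It remains to bound $I$. We do so first under the hypotheses of Theorem \ref{Thm2}.

\begin{lemma}
\label{self1}
Let $\ell,M,\Theta$ be as in Theorem \ref{Thm2}. Put $\beta:=\min\{\ell,p-1\}$ and $\lambda:=(\fint_{B_1}u^\beta)^{1/\beta}$. Then
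$$
I(\tfrac34)\le Ch^-(\lambda)+C\int_{B_1}T(u_-;x)\,dx,\qquad C=C(\data,\ell,\Theta).
$$
\end{lemma}

\begin{proof}
We may assume that $\lambda>0$ and that the last integral is finite. Note that $\lambda\le M$. The quotient
$$
\frac{h^+(k)}{h^-(k)}=\frac{1+a^+k^{q-p}}{1+a^-k^{q-p}}
$$
is nondecreasing in $k$. Together with \eqref{Theta} and \eqref{hom}, this implies
\begin{equation}
\label{s1}
h^+(k)\le\Theta\max\{1,k/M\}^{q-p}\,h^-(k)\qquad\text{for all }k\ge0 .
\end{equation}
Put $\nu:=\beta\big(\frac{sp}n-\frac{q-p}\ell\big)>0$, so that $\frac{sp}n=\frac{q-p}\ell+\frac\nu\beta$. Chebyshev's inequality in $L^\ell$ and in $L^\beta$ gives
\begin{equation}
\label{s2}
|E(k,1)|^{sp/n}\le C\min\{1,M/k\}^{q-p}(\lambda/k)^\nu .
\end{equation}
For $\ell=\infty$ we use here that $|E(k,1)|=0$ when $k\ge M$. Also $|E(k,1)|\le\frac12|B_{1/2}|$ for $k\ge C_0\lambda$, with $C_0=C_0(n,\beta)$.

These bounds on level sets persist, with the same $\lambda$ and $M$, when $u$ is replaced by $\min\{u,j\}$, and $u_-$ does not change. By Lemma \ref{trunc} and monotone convergence, we may therefore assume that $u$ is bounded in $B_1$. Then $I(1)<\infty$.

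Let $\frac34\le\rho<r\le1$ and $k\ge C_0\lambda$. Lemma \ref{meas} with $\tau=k$, together with \eqref{s1} and \eqref{s2}, gives
$$
h^+(4k)\,|E(2k,\rho)|\le Cd^{-n-q}(\lambda/k)^\nu I(r).
$$
Summing over $k=2^iK$, $i\ge0$, where $K\ge C_0\lambda$, we get
$$
\int_{E(2K,\rho)}h^+(u)\,dx\le Cd^{-n-q}(\lambda/K)^\nu I(r).
$$
Choose $K=C_1\lambda d^{-(n+q)/\nu}$ with $C_1\ge C_0$ so large that the right-hand side is at most $\frac12I(r)$. On the rest of $B_\rho$ we have $h^+(u)\le h^+(2K)$. By \eqref{hom},
$$
I(\rho)\le\tfrac12I(r)+Cd^{-(n+q)(q-1)/\nu}h^+(\lambda)+\int_{B_1}T(u_-;x)\,dx .
$$
Lemma \ref{iter}(i) and the bound $h^+(\lambda)\le\Theta h^-(\lambda)$ finish the proof.
\end{proof}

The second bound on $I$ includes the case $n(q-p)=sp(p-1)$. There the exponent $\nu$ above vanishes for $\ell=p-1$, and we start instead from one suitably chosen level.

\begin{lemma}
\label{self2}
Let $n(q-p)\le sp(p-1)$. Suppose that $m>0$ satisfies
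$$
h^+(m)\le\Theta h^-(m),\qquad\fint_{B_1}u^{p-1}\,dx\le C_0m^{p-1},\qquad\Tail(u_-)\le h^-(m).
$$
Then $I(\frac34)\le Ch^-(m)$ with $C=C(\data,\Theta,C_0)$.
\end{lemma}

\begin{proof}
Let $v:=u/m$. By \eqref{hom},
\begin{equation}
\label{s3}
h^+(m\tau)\le\Theta h^-(m)(1+\tau^{q-1})\qquad\text{for }\tau\ge0 .
\end{equation}
It therefore suffices to prove that $\int_{B_{3/4}}v^{q-1}\le C$. This is clear for $p=q$, so let $p<q$. For $k\ge1$ put
$$
X(k,r):=1+\int_{B_r}\min\{v,k\}^{q-1}\,dx,\qquad Y(k,r):=k^{p-q}X(k,r).
$$
Fix $k_0\ge2$, depending on $n,p,C_0$, such that $|E(k_0m/2,1)|\le\frac12|B_{1/2}|$. For $k\ge k_0$, apply Lemma \ref{meas} to the superminimizer $\min\{u,2km\}$, with level and increment both equal to $km/2$. By \eqref{hom} and \eqref{s3},
$$
k^{p-1}|E(km,\rho)|\le Cd^{-n-q}X(k,r)\,|E(km/2,r)|^{sp/n}.
$$
Moreover,
$$
|E(km/2,r)|\le Ck^{1-p}Y(k,r),\qquad X(2k,\rho)\le X(k,r)+(2k)^{q-1}|E(km,\rho)| .
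$$
Since $q-p\le(p-1)sp/n$, these three inequalities give
\begin{equation}
\label{s4}
X(2k,\rho)\le\big(1+Cd^{-n-q}Y(k,r)^{sp/n}\big)X(k,r).
\end{equation}

Summing geometric series shows that $\sum_{j\ge0}2^{j(p-q)}\min\{v,2^j\}^{q-1}\le Cv^{p-1}$ in $B_1$. Hence $\sum_{j\ge0}Y(2^j,1)\le C$. For each $\delta\in(0,1)$ there is thus a level $K\in[k_0,C(\delta)]$ with $Y(K,1)\le\delta$.

Let $r_i:=\frac34+\frac1{4(i+1)}$ and $X_i:=X(2^iK,r_i)$. Suppose that $X_j\le2X_0$ for all $j\le i$. Then $Y(2^jK,r_j)\le2\delta\,2^{-j(q-p)}$ for these $j$, and \eqref{s4} yields
$$
X_{i+1}\le X_0\exp\Big(C\delta^{sp/n}\sum_{j\ge0}(j+2)^{2(n+q)}2^{-j(q-p)sp/n}\Big)\le2X_0
$$
for a fixed small $\delta=\delta(\data,\Theta,C_0)$. By induction and monotone convergence, $\int_{B_{3/4}}v^{q-1}\le2X_0\le2K^{q-p}\le C$.
\end{proof}

\section{Proof of the weak Harnack inequalities}
\label{sec5}

\begin{proof}[\textbf{Proof of Theorem \ref{Thm1}}]
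We may assume $\Tail(u_-)<\infty$. If $k>2\inf_{B_{1/2}}u$, the conclusion of Lemma \ref{DG} is false. Hence $G<N(h^+(k)+\Tail(u_-))$. Let $k\downarrow2\inf_{B_{1/2}}u$ and use $h^+(2\tau)\le2^{\kappa-1}h^+(\tau)$.
\end{proof}

The other inequalities follow from an iteration of Stampacchia's type \cite{Sta}.

\begin{lemma}
\label{stamp}
Let $p\le q$. Let $m>0$ and $C_0\ge1$ be any numbers such that
\begin{equation}
\label{st0}
|E(C_0m,1)|\le\tfrac12|B_{1/2}|\qquad\text{and}\qquad I(\tfrac34)\le C_0h^-(m).
\end{equation}
Then \eqref{WH2} and \eqref{WHtail} hold with this $m$ and with $C=C(\data,C_0)$.
\end{lemma}

\begin{proof}
Lemma \ref{flux} with $\rho=\frac12$ and $r=\frac34$ gives \eqref{WHtail}. Put $\mu(k):=|E(k,\frac12)|$. By Lemma \ref{meas},
\begin{equation}
\label{st1}
\mu(k+\tau)\le C\,\frac{h^-(m)}{h^-(\tau)}\,\mu(k)^{sp/n}\qquad\text{for }k\ge C_0m,\ \tau>0 .
\end{equation}
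For $\tau\ge m$ the quotient is at most $(m/\tau)^{p-1}$.

Let $sp<n$ and $\omega(k):=(k/m)^{\gamma_*}\mu(k)$. Since $\gamma_*(1-\frac{sp}n)=p-1$, the choice $\tau=k$ gives $\omega(2k)\le C\omega(k)^{sp/n}$ for $k\ge C_0m$. As $\omega\le C$ on $(0,2C_0m]$ and $sp/n<1$, induction shows that $\omega\le C$ on $(0,\infty)$.

Let $sp=n$. With $\tau=C_1m$ and $C_1$ large, \eqref{st1} gives $\mu(k+C_1m)\le\mu(k)/e$ for $k\ge C_0m$. This is the asserted exponential decay.

Let $sp>n$. For $K\ge C_0m$ put $Y_i:=\mu((2-2^{-i})K)$. By \eqref{st1} and \eqref{hom},
$$
Y_{i+1}\le C(m/K)^{p-1}2^{iq}\,Y_i^{sp/n}.
$$
If $K$ is a large multiple of $m$, Lemma \ref{iter}(ii) gives $\mu(2K)=0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{Thm2}}]
Let $\lambda$ be as in Lemma \ref{self1}. We claim that $\lambda\le Cm$, and may assume $M>0$. Since $\inf_{B_{1/2}}u\le2^{n/\ell}M$, we obtain from \eqref{jensen}, Theorem \ref{Thm1} and \eqref{s1} that
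$$
h^-(\lambda)\le Ch^+\Big(\inf_{B_{1/2}}u\Big)+C\,\Tail(u_-)\le Ch^-(m).
$$
The claim follows from \eqref{hom}. Chebyshev's inequality and Lemma \ref{self1} now give \eqref{st0} with $C_0=C_0(\data,\ell,\Theta)$, and Lemma \ref{stamp} applies.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{Thm3}(a)}]
Here $R\le1$ is arbitrary. By \eqref{range}, $n(q-p)/\ell\le sp+\alpha-tq<sp$, so $\ell$ is allowed in Theorem \ref{Thm2}. By \eqref{ratio},
$$
h_R^+(M)\le C\Big(1+[a]_\alpha R^{sp+\alpha-tq-n(q-p)/\ell}\,\|u\|_{L^\ell(B_R)}^{q-p}\Big)h_R^-(M).
$$
The power of $R$ is nonnegative, so \eqref{Theta} holds with $\Theta=C(1+[a]_\alpha\|u\|_{L^\ell(B_R)}^{q-p})$. Integrating \eqref{WH2} over the levels gives \eqref{WH3} for every $\gamma<\gamma_*$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{Thm4}(a)}]
Theorem \ref{Thm1} gives $\fint_{B_1}h^-(u)\le C\Theta h^-(m)$. By \eqref{jensen} and \eqref{hom}, $\fint_{B_1}u^{p-1}\le C\Theta m^{p-1}$. Chebyshev's inequality and Lemma \ref{self2} yield \eqref{st0}, and Lemma \ref{stamp} applies.
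\end{proof}

\begin{remark}
\label{remW}
Lemmas \ref{self1} and \ref{stamp} involve only the integral of $T(u_-;\cdot)$. They therefore also raise the exponent in \cite[Theorem 1.8]{FWZ}. That theorem assumes $p\le q$, $R\le1$, and either $s\le t$ with \eqref{a} and \eqref{oldgap}, or $s>t$ with $tq\le sp$ and $a$ bounded. For a supersolution that is bounded and nonnegative in $B_{2R}$, it states that
$$
\Big(\fint_{B_{2R}}u^{p-1}dx\Big)^{\frac1{p-1}}\le C\Big(\inf_{B_R}u+\mathcal T\Big),
$$
where
$$
\mathcal T:=\sup_{z\in B_{3R/2}}\int_0^{R/256}h_{z,r}^{-1}\Big(\fint_{B_r(z)}T_R(u_-;x)\,dx\Big)\frac{dr}r .
$$
Here $h_{z,r}$ is the function $h_r^-$ of the ball $B_r(z)$, without our convention. The constant depends on $\data$, $\alpha$, the bound on $[a]_\alpha$ or $a$, and $\|u\|_{L^\infty(B_{2R})}$.

With the same dependence, \eqref{WH2} holds for $m=\inf_{B_R}u+\mathcal T$. This is trivial if $\mathcal T\ge\|u\|_{L^\infty(B_{2R})}$. Otherwise, for each $z\in B_R$ there is $r\in(R/512,R/256)$ with
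$$
\fint_{B_r(z)}T_R(u_-;x)\,dx\le h_{z,r}(2\mathcal T)\le Ch_R^-(\mathcal T).
$$
A covering gives $\fint_{B_R}T_R(u_-;x)\,dx\le Ch_R^-(\mathcal T)$. The quoted theorem and Lemma \ref{self1} with $\ell=\infty$ then give \eqref{st0} after scaling.
\end{remark}

\section{Optimality}
\label{sec6}

In this section $p<q$, $\Lambda=1$ and $\Omega=B_1=B_1(0)$. All counterexamples come from one family of minimizers, in which the $q$-phase creates a source and an absorption term. The device for the source is due to Fang, Weidner and Zhang \cite[Theorem 1.1]{FWZ}: a very large exterior value on a very small set is felt by the $q$-phase but hardly by the $p$-phase. We add absorption by coupling $\Omega$ to a region where $u=0$. For $p=2$, the threshold $q-1=1+2s/n$ of Theorem \ref{Thm4} also appears in the work of Chen and V\'eron \cite{CV} on singular solutions with absorption.

Let $\zeta\ge0$ be a bounded $\alpha$-H\"older function on $\R^n$ with
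\begin{equation}
\label{zeta}
\zeta=0\ \text{ in }B_5,\qquad\int_{\R^n}\frac{\zeta(y)}{|y|^{n+tq}}\,dy=1 .
\end{equation}

\begin{lemma}
\label{ex}
Let $k\ge1$ and $0<r\le\frac18$. There are a coefficient $a$, with $[a]_\alpha\le3[\zeta]_\alpha$ and $\sup a\le2\sup\zeta+1$, and a bounded minimizer $u\ge0$ with the following properties. The constants do not depend on $k$, $r$ or $\zeta$.
\begin{itemize}
\item[(i)] For $r\le\rho\le1$ we have $a_\rho^-=0$, $a_\rho^+\le C\rho^{tq}$, and $T_\rho(u;\cdot)\ge ck^{q-1}$ in $B_{r/2}$.
\item[(ii)] $u\le Ck$ in $B_1$, and $(\inf_{B_{1/2}}u)^{p-1}\le Ck^{q-1}r^n$.
\item[(iii)] If $k^{q-p}r^{sp}\ge C$, then $|B_r\cap\{u\ge ck\}|\ge cr^n$.
\item[(iv)] For $p-1<\beta\le p$ and $s<\vartheta\le1$,
$$
\int_{B_1}(|x|-r)_+^{\vartheta p}\,u^{\beta+q-p}\,dx\le C(\data,\beta,\vartheta)\Big(1+\int_{B_1}u^\beta\,dx\Big).
$$
\end{itemize}
\end{lemma}

\begin{proof}
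Let $\psi(x):=\min\{1,(2-2|x|)_+\}$ and $\psi_r:=\psi(\cdot/r)$, and fix a point $z$ with $|z|=3$. For a large number $N$ put $\varepsilon:=N^{-(q-p)/2}$ and
$$
a(x,y):=\zeta(x)+\zeta(y)+\varepsilon\big(\psi_r(x)\psi(y-z)+\psi_r(y)\psi(x-z)\big).
$$
Let $U$ be the ball centered at $z$ with $\varepsilon N^{q-1}|U|=k^{q-1}$. Then $N^{p-1}|U|=\varepsilon k^{q-1}$. We take $N$ so large that
$$
U\subset B_{1/2}(z),\qquad\varepsilon\le\min\{r^n,k^{-q}\},\qquad[a]_\alpha\le3[\zeta]_\alpha .
$$
The function $N\chi_U$ has finite energy. Minimize $\F$ among functions equal to $N\chi_U$ outside $B_1$. A minimizing sequence can be truncated to take values in $[0,N]$, and it is bounded in $W^{s,p}(B_1)$. Compactness and Fatou's lemma give a minimizer $u$ with $0\le u\le N$. Since $a=0$ on $B_1\times B_2$, property (i) follows from \eqref{zeta} and the choice of $U$.

Let $v:=u\chi_{B_1}\in W^{s,p}(\R^n)$ and
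$$
\mathcal E(v,\varphi):=p\iint_{\R^n\times\R^n}\frac{(v(y)-v(x))_+^{p-1}(\varphi(y)-\varphi(x))}{|x-y|^{n+sp}}\,dxdy .
$$
For bounded $\varphi\in W^{s,p}(\R^n)$ vanishing outside $B_1$, the Euler--Lagrange equation reads
\begin{equation}
\label{EL}
\mathcal E(v,\varphi)+\int_{B_1}b\,v^{q-1}\varphi\,dx=\int_{B_1}f\varphi\,dx,
\end{equation}
where
\begin{align*}
b(x)&:=q\int_{\R^n\setminus(B_1\cup U)}\frac{a(x,y)}{|x-y|^{n+tq}}\,dy,\\
f(x)&:=q\varepsilon\psi_r(x)\int_U\frac{(N-v(x))^{q-1}}{|x-y|^{n+tq}}\,dy+p\int_U\frac{(N-v(x))^{p-1}+v(x)^{p-1}}{|x-y|^{n+sp}}\,dy .
\end{align*}
In $B_1$ we have $c\le b\le C$ and $0\le f\le Ck^{q-1}(\chi_{B_r}+\varepsilon)$. In particular, $\int_{B_1}f\le Ck^{q-1}r^n$.

\emph{Proof of} (ii). For $C_1$ large, $bv^{q-1}>f$ on $\{v>C_1k\}$. Testing \eqref{EL} with $(v-C_1k)_+$ gives $v\le C_1k$. As $C_1$ does not depend on $N$, we may also require $N\ge2C_1k$. Then $f\ge ck^{q-1}$ in $B_{r/2}$. Next let $m_0:=\inf_{B_{1/2}}v$ and $\varphi:=\min\{v,m_0\}$. The integrand of $\mathcal E(v,\varphi)$ is nonnegative, and the pairs with $x\notin B_1$ and $y\in B_{1/2}$ contribute at least $cm_0^p$. Hence $cm_0^p\le m_0\int_{B_1}f$.

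\emph{Proof of} (iii). Testing with $v$ gives $[v]_{s,p}^p\le Ck^qr^n$. Also $[\psi_r]_{s,p}^p=Cr^{n-sp}$. Testing with $\psi_r$ and using H\"older's inequality, we find
$$
ck^{q-1}r^n\le C\int_{B_r}v^{q-1}\,dx+Ck^{q-1}r^n\big(k^{q-p}r^{sp}\big)^{-1/p}.
$$
If $k^{q-p}r^{sp}$ is large, the last term can be absorbed. Since $v\le C_1k$, (iii) follows.

\emph{Proof of} (iv). Put $\theta:=\beta-p+1\in(0,1]$ and $\xi(x):=\min\{1,(|x|-r)_+\}^\vartheta$. Then $|\xi(x)-\xi(y)|\le\min\{1,|x-y|\}^\vartheta$. For $\delta>0$ let $w:=v(v+\delta)^{\theta-1}\le v^\theta$. Since $\vartheta>s$, we may test \eqref{EL} with $\varphi:=\xi^pw$. Let $v(x)<v(y)$. The quotient $w/v^\theta$ is a nondecreasing function of $v$, so
$$
\frac{w(y)-w(x)}{w(y)}\ge1-\Big(\frac{v(x)}{v(y)}\Big)^\theta\ge\theta\,\frac{v(y)-v(x)}{v(y)}=:\varepsilon' .
$$
Lemma \ref{elem}, with both exponents equal to $p$, gives
\begin{align*}
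\varphi(y)-\varphi(x)&=\xi^p(y)\big(w(y)-w(x)\big)-\big(\xi^p(x)-\xi^p(y)\big)w(x)\\
&\ge-C(\varepsilon')^{1-p}|\xi(x)-\xi(y)|^p\,v(y)^\theta .
\end{align*}
It follows that $\mathcal E(v,\varphi)\ge-C\int v^\beta$. Since $\xi=0$ in $B_r$, we also have $\int f\varphi\le C\varepsilon k^q\le C$. Insert both bounds in \eqref{EL} and let $\delta\to0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{Thm3}(b)}]
Suppose first that $\gamma\ge\gamma_*$, so that $sp<n$. Fix $\zeta$ and take $k=1$ in Lemma \ref{ex}. Then $[a]_\alpha$ and $\|u\|_{L^\infty(B_1)}$ are bounded independently of $r$. By (i), Theorem \ref{Thm2} applies in $B_\rho$ for $r\le\rho\le1$, with $\ell=\infty$ and $\Theta\le C$. Estimate \eqref{WHtail} gives
$$
c\,(r/\rho)^n\le\rho^{-sp}\Big(\inf_{B_{\rho/2}}u\Big)^{p-1}.
$$
Hence $\inf_{B_{1/2}}u>0$, and $u^{p-1}(x)\ge cr^n|x|^{sp-n}$ for a.e.\ $x$ with $\frac r2<|x|<\frac12$. By (ii),
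$$
\int_{B_{1/2}}u^{\gamma_*}\,dx\ge c\log(1/r)\Big(\inf_{B_{1/2}}u\Big)^{\gamma_*}.
$$
As $r\to0$ this contradicts \eqref{WH3}.

For the other two cases take $r=\frac18$ and let $k\to\infty$. By (iii), and by (ii) and (iv) with $\vartheta=1$,
\begin{equation}
\label{fail}
\Big(\fint_{B_{1/2}}u^\gamma\,dx\Big)^{1/\gamma}\ge c(\gamma)\,k,\qquad\inf_{B_{1/2}}u\le C(\beta)\,k^{\frac{\beta}{\beta+q-p}}
\end{equation}
for every $\beta\in(p-1,p]$. So the ratio of the average to the infimum tends to infinity, uniformly in $\zeta$. The function $\tilde u(x):=k^{-1}R^{-n/\ell}u(x/R)$ has the same ratio on $B_{R/2}$. It is a minimizer in $B_R$ for the coefficient
$$
\tilde a(x,y):=(kR^{n/\ell})^{q-p}R^{tq-sp}\,a(x/R,y/R),
$$
and
$$
\|\tilde u\|_{L^\ell(B_R)}\le C(\data,\ell),\qquad[\tilde a]_\alpha\le3k^{q-p}R^{tq-sp-\alpha+n(q-p)/\ell}\,[\zeta]_\alpha .
$$
It remains to achieve $[\tilde a]_\alpha\le1$ for each $k$. If $tq>sp+\alpha-n(q-p)/\ell$, fix $\zeta$ and take $R$ small. If $\alpha\ge tq$, take $R=1$ and $\zeta(y)=c_L\min\{(|y|-5)_+,L\}^\alpha$, with $c_L$ determined by \eqref{zeta}. Since $\int(|y|-5)_+^\alpha|y|^{-n-tq}dy=\infty$, we have $[\zeta]_\alpha\le c_L\to0$ as $L\to\infty$.
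\end{proof}

\begin{remark}
\label{rem6}
Take $\gamma=p-1$ and $\beta$ close to $p-1$ in \eqref{fail}. For every $\nu<q-1$ we get
$$
\Big(1+\inf_{B_{1/2}}u\Big)^{-\nu}\fint_{B_1}u^{p-1}\,dx\to\infty\qquad\text{as }k\to\infty,
$$
while $a_1^+\le C$. So the power $q-1$ on the right of \eqref{WH1} is optimal.
\end{remark}

\begin{proof}[\textbf{Proof of Theorem \ref{Thm4}(b)}]
Fix a bounded Lipschitz function $\zeta\ge0$ satisfying \eqref{zeta}. Since $n(q-p)>sp(p-1)$, we can choose $\beta\in(p-1,\min\{p,\gamma\})$ and $\vartheta\in(s,1)$ with $\vartheta p\beta<n(q-p)$. Apply Lemma \ref{ex} with $\alpha=1$ and $k=r^{-n/\beta}$, and let $r\to0$. Then $k^{q-p}r^{sp}\to\infty$, and (iii) gives
$$
\int_{B_{1/2}}u^\gamma\,dx\ge ck^\gamma r^n=ck^{\gamma-\beta}\to\infty .
$$
On the other hand, $\int_{B_{2r}}u^\beta\le Ck^\beta r^n=C$ by (ii). In $B_1\setminus B_{2r}$ we have $|x|-r\ge|x|/2$, and so, for every $\delta>0$,
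$$
u^\beta\le\delta(|x|-r)^{\vartheta p}u^{\beta+q-p}+C(\delta)\,|x|^{-\vartheta p\beta/(q-p)} .
$$
The last term is integrable over $B_1$. Using (iv) and choosing $\delta$ small, we obtain $\int_{B_1}u^\beta\le C$ independently of $r$. In particular, $\inf_{B_{1/2}}u$ stays bounded.
\end{proof}

\end{document}
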